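\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
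\newcommand{\HH}{\mathsf{H}}
\newcommand{\IH}{\mathsf{IH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\CT}{CT}

\title{Unimodality of the algebraic area of lattice walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic area of a planar walk is the signed area of the polygon obtained by joining its end to its start. We prove that it has a symmetric unimodal distribution on the walks in the square or triangular lattice with a prescribed number of steps in each direction. For two directions this is Sylvester's theorem on Gaussian binomial coefficients. For closed walks in the square lattice it confirms an observation of Mohammad-Noori. We also treat closed walks in the honeycomb lattice and determine all sets of small steps with unimodal area. The proof uses a quantum scattering diagram and the hard Lefschetz theorem for quiver moduli.
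\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{algebraic area} of a walk with consecutive steps $w_1,\ldots,w_n\in\bZ^2$ is
\[
\area(w_1,\ldots,w_n)=\frac12\sum_{i<j}\det(w_i,w_j).
\]
It is the integral of the winding number of the loop formed by the walk and the chord between its ends. We call a function $\cN\colon\frac12\bZ\to\bR_{\geq0}$ \textbf{symmetric unimodal} if
\[
\cN(-A)=\cN(A)\quad\text{and}\quad \cN(A)\geq \cN(A+1)\qquad\text{for all }A\geq0 .
\]
In the square lattice two families of walks have received most of the attention.
\begin{itemize}
\item \textbf{Directed walks}, with $a$ steps to the east and $b$ steps to the north. Their area is enumerated by a Gaussian binomial coefficient. It is symmetric unimodal by a theorem which Cayley stated and Sylvester proved in 1878 \cite{Syl78}.
\item \textbf{Closed walks} of length $n$. Their area is enumerated by the $n$th moment of the Hofstadter Hamiltonian, and after rescaling it converges to L\'evy's stochastic area \cite{BCBC97,MN98}. For $n=8$ the numbers of walks of area $-4,\ldots,4$ are
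\begin{equation}\label{eq:eight}
8,\ 48,\ 308,\ 1008,\ 2156,\ 1008,\ 308,\ 48,\ 8 .
\end{equation}
\end{itemize}
Mohammad-Noori computed the second distribution for several lengths up to $n=128$ and stated the following without proof. We know of no proof in the literature, so we record it as a conjecture.

\begin{introconj}[{\cite[Section~4]{Moh10}}]\label{conj:A}
For every even $n$, the number of closed walks of length $n$ in the square lattice is a symmetric unimodal function of the area.
\end{introconj}

We prove a statement which contains both Sylvester's theorem and Conjecture~\ref{conj:A}.

\subsection{Square and triangular lattices}
Realise the triangular lattice as $\bZ^2$ with the steps
\begin{equation}\label{eq:hexagon}
(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\end{equation}
Walks which avoid $\pm(1,1)$ are walks in the square lattice.

\begin{introthm}\label{thm:B}
Fix $a_1,\ldots,a_6\geq0$. The number of walks which use the $i$th step in \eqref{eq:hexagon} exactly $a_i$ times is a symmetric unimodal function of the area.
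\end{introthm}

Sums of symmetric unimodal functions are symmetric unimodal, so we may forget the step counts.

\begin{introcor}\label{cor:C}
In the square and in the triangular lattice, the number of walks with given length and given endpoints is a symmetric unimodal function of the area. In particular Conjecture~\ref{conj:A} holds.
\end{introcor}

Theorem~\ref{thm:B} is the case of a hexagon in a result on all reflexive polygons (Theorem~\ref{thm:main}). It implies that every nearest neighbour random walk on a discrete Heisenberg group is, at all times, unimodal along each coset of the centre (Corollary~\ref{cor:heisenberg}).

\subsection{The honeycomb lattice}
A different polygon gives the remaining regular tiling of the plane. Here a hexagonal face has area one.

\begin{introthm}[Section~\ref{sec:honeycomb}]\label{thm:D}
The number of closed walks of given length from a fixed vertex of the honeycomb lattice is a symmetric unimodal function of the area.
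\end{introthm}

\subsection{Small steps}
Unimodality depends on the step set. It fails, for instance, for the moves of a chess king. For small steps Corollary~\ref{cor:C} is optimal.

\begin{introthm}[Section~\ref{sec:small}]\label{thm:E}
Let $\Sigma\subset\{-1,0,1\}^2\setminus\{0\}$. The area of walks with steps in $\Sigma$ is symmetric unimodal for all lengths and endpoints if and only if $\Sigma$ does not contain two perpendicular diagonal steps.
\end{introthm}

\subsection{Strategy}
Area generating functions are the coefficients of the powers of a Laurent polynomial $W$ in a quantum torus. We have to show that they are characters of $\SL_2$. This would be clear if the monomials of $W$ commuted. We therefore conjugate $W$ to a series whose monomials do commute, up to any prescribed order, and then return:
\[
\boxed{\,W\,}\ \xrightarrow{\ \text{conjugate}\ }\ \boxed{\,\text{commuting series }F\,}\ \xrightarrow{\ n\text{th power}\ }\ \boxed{\,F^n\,}\ \xrightarrow{\ \text{conjugate back}\ }\ \boxed{\,W^n\,}
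\]
The conjugations are organised by a family of rays in the plane. Crossing a ray in the direction of an exponent $\gamma$ changes the coefficient of $z^\gamma$ by multiples of coefficients of lower order, and the multipliers are characters. In Section~\ref{sec:step1} we show that this property survives when rays collide. In Section~\ref{sec:step2} we use it twice, once for $F$ and once for $W^n$.

\subsection{Context \& Prospects}

\subsubsection*{Area enumeration}
Sylvester's theorem has proofs by the hard Lefschetz theorem \cite{Sta80}, by linear algebra \cite{Pro82} and by combinatorics \cite{OHa90}. These concern directed walks. For closed walks there are exact formulas as sums over compositions, due to Ouvry and Wu \cite{OW19} for the square lattice; see \cite{OP23,Gan25} for other lattices and for prescribed step counts. Unimodality is not apparent from these formulas. It does not follow from the limit law either, since the area ranges over an interval of length of order $n^2$ and the limit law sees a window of order $n$.

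\subsubsection*{Scattering diagrams}
Our rays are tangent to a parabola or generated from such tangents. This diagram comes from mirror symmetry for a del Pezzo surface with a smooth anticanonical curve, as in the work of Carl, Pumperla and Siebert \cite{CPS24} and of Bousseau \cite{Bou22}. Gr\"afnitz, Ruddat, Zaslow and Zhou \cite{GRZZ25} use its quantum version to relate quantum periods to the refined open mirror map, which is the commuting series above. The link between quantum periods and area enumeration is discussed by Gan \cite{Gan25}.

Deducing positivity of coefficients from positivity of walls is the broken line method of Gross, Hacking, Keel and Kontsevich \cite{GHKK18}. Davison and Mandel \cite{DMa21} developed it in the quantum setting. They obtain $\SL_2$-characters for theta functions of acyclic seeds from a theorem of Meinhardt and Reineke \cite{MR19}. A statement of this kind is not enough for us, because a product of theta functions need not even have symmetric coefficients. The passage to powers is the content of Section~\ref{sec:powers}.

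\subsubsection*{Limits of the result}
Unimodality cannot be improved to log-concavity, since $48^2<8\cdot308$ in \eqref{eq:eight}. Nor is it a formal consequence of the fact that the steps \eqref{eq:hexagon} have pairwise determinants in $\{0,\pm1\}$. Indeed, let $x_1,y_1,x_2,y_2$ be a symplectic basis of $\bZ^4$. The six steps $x_1$, $x_2$, $y_1+y_2$, $y_1+y_2$, $y_1-y_2$, $y_1-y_2$ have pairings in $\{0,\pm1\}$, but the symplectic area of their $180$ arrangements has the distribution
\[
1,\ 7,\ 33,\ 29,\ 40,\ 29,\ 33,\ 7,\ 1 .
\]
Our proof gives no explicit injection between walks of consecutive areas, and we do not determine when the inequalities are strict.

\section{Statement of the main result}\label{sec:statement}

\subsection{Characters}
Let $G$ be a complex reductive group with representation ring $R(G)$, and put $R=R(G)[v^{\pm1}]$. A finite dimensional representation of $\SL_2\times G$ has a character in $R$, where $v$ records the weights of the diagonal torus of $\SL_2$. We use the same letter for a representation and its character.

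\begin{defn}
We write $\cL\subset R$ for the set of characters of finite dimensional representations of $\SL_2\times G$, including $0$.
\end{defn}

The set $\cL$ is closed under sums and products. It contains the characters
\[
[k]=\frac{v^k-v^{-k}}{v-v^{-1}},\qquad k\geq0 .
\]
If $G$ is trivial then $\cL$ consists of the sums of these. In that case a Laurent polynomial $\sum_A\cN(A)v^{2A}$ with non-negative integer coefficients lies in $\cL$ exactly when $\cN$ is symmetric unimodal. A non-trivial $G$ is needed only in Section~\ref{sec:applications}.

\subsection{Quantum tori}
Let $\Lambda$ be an abelian group with a homomorphism $\Lambda\to\bZ^2$, $\gamma\mapsto\bar\gamma$. Set $\pair{\alpha}{\beta}=\det(\bar\alpha,\bar\beta)$. The \textbf{quantum torus} is the $R$-algebra
\[
\cT=\bigoplus_{\gamma\in\Lambda}R\,z^\gamma,\qquad z^\alpha z^\beta=v^{\pair{\alpha}{\beta}}z^{\alpha+\beta}.
\]
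It records the area, since
\begin{equation}\label{eq:area}
z^{\gamma_1}\cdots z^{\gamma_n}=v^{2\area(\bar\gamma_1,\ldots,\bar\gamma_n)}\,z^{\gamma_1+\cdots+\gamma_n}.
\end{equation}

\subsection{Powers of a reflexive potential}
A convex lattice polygon is \textbf{reflexive} if the origin lies in its interior and at lattice distance one from every edge.

\begin{defn}\label{def:potential}
Let $P$ be a reflexive polygon with $r$ vertices. Suppose we are given $r$-periodic sequences $e_j,y_j\in\Lambda$, $l_j\in\bZ_{>0}$ and $U_j$, indexed by $j\in\bZ$, such that
\begin{itemize}
\item the $\bar e_j$ are the vertices of $P$ in anticlockwise order;
\item $e_{j+1}=e_j+l_jy_j$ and $\bar y_j$ is primitive;
\item $U_j$ is an $l_j$-dimensional representation of $G$ with trivial determinant.
\end{itemize}
The associated \textbf{reflexive potential} is
\[
W=\sum_{j=1}^{r}\sum_{i=0}^{l_j-1}\ext^iU_j\cdot z^{e_j+iy_j}\in\cT .
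\]
\end{defn}

By reflexivity, an exponent $\gamma$ of $W$ satisfies
\begin{equation}\label{eq:reflexive}
\pair{\gamma}{y_j}=1\ \text{ if $\bar\gamma$ lies on the edge }[\bar e_j,\bar e_{j+1}],\qquad \pair{\gamma}{y_j}\leq0\ \text{ otherwise}.
\end{equation}

\begin{thm}\label{thm:main}
Let $W$ be a reflexive potential. For all $n\geq1$ and $\gamma\in\Lambda$, the coefficient of $z^\gamma$ in $W^n$ lies in $\cL$.
\end{thm}

The proof has two steps.
\begin{itemize}
\item Section~\ref{sec:step1} describes a single collision of rays (Proposition~\ref{prop:collision}).
\item Section~\ref{sec:step2} builds the whole diagram and transports $W$ through it (Proposition~\ref{prop:powers}).
\end{itemize}
We first check that the theorem implies the result announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $G$ trivial and $\Lambda=\bZ^6$, with the basis $e_1,\ldots,e_6$ mapping to the vectors \eqref{eq:hexagon}. These are the vertices of a reflexive hexagon with all $l_j=1$. Hence $W=z^{e_1}+\cdots+z^{e_6}$ is a reflexive potential. By \eqref{eq:area} the coefficient of $z^{\sum a_ie_i}$ in $W^{\sum a_i}$ is the sum of $v^{2\area}$ over the walks in question. It lies in $\cL$ by Theorem~\ref{thm:main}.
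\end{proof}

\section{Step I: a single collision}\label{sec:step1}

\subsection{Wall-crossing automorphisms}
We use the plethystic conventions of \cite{DMa21}. For $m\geq1$ let $\psi_m$ be the ring endomorphism of $R(G)\otimes\bQ(v)$ which is the $m$th Adams operation on $R(G)$ and satisfies $\psi_m(v)=(-1)^{m-1}v^m$. For $L\in\cL$ and $\delta\in\Lambda$ with $\bar\delta\neq0$ put
\[
E(L,\delta)=\exp\sum_{m\geq1}\frac1m\,\psi_m\!\left(\frac{L}{v-v^{-1}}\right)z^{m\delta},\qquad K(L,\delta)\colon f\longmapsto E(L,\delta)^{-1}f\,E(L,\delta).
\]
These are formal series in $z^\delta$.

\begin{lem}\label{lem:crossing}
Let $k=\pair{\gamma}{\delta}$. If $k=0$ then $K(L,\delta)$ fixes $z^\gamma$. Otherwise
\[
K(L,\delta)^{\sgn k}\,z^\gamma=\sum_{i,i'\geq0}\ext^{i}\big([|k|]\,L_0\big)\cdot\Sym^{i'}\!\big([|k|]\,L_1\big)\cdot z^{\gamma+(i+i')\delta},
\]
where $L_0$ and $L_1$ are the parts of $L$ which are even and odd in $v$. In particular all coefficients on the right lie in $\cL$.
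\end{lem}

\begin{proof}
Identify $z^{\gamma+i\delta}$ with $x^i$. Left and right multiplication by $z^\delta$ become multiplication by $v^{-k}x$ and by $v^kx$. So $K(L,\delta)$ is multiplication by
\[
\exp\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\cdot\frac{v^{mk}-v^{-mk}}{v^m-v^{-m}}\,\psi_m(L)\,x^m .
\]
Changing the sign of $k$ inverts this series. Let $\psi'_m$ be the ordinary Adams operation of $\SL_2\times G$. The fraction is $\psi'_m([k])$ for $k\geq0$, and $\psi_m(L)=\psi'_m(L_0)+(-1)^{m-1}\psi'_m(L_1)$. The claim now follows from the generating series of exterior and symmetric powers.
\end{proof}

It follows that both $K(L,\delta)$ and its inverse are defined over $R$.

\subsection{The collision formula}
Let $\alpha_1,\ldots,\alpha_r\in\Lambda$ have images in a common open half-plane. Number them so that $\pair{\alpha_i}{\alpha_j}\geq0$ for $i<j$. For $a\in\bN^r$ write $\alpha_a=\sum_i a_i\alpha_i$.

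\begin{prop}\label{prop:collision}
Given $L_1,\ldots,L_r\in\cL$, there are $L_a\in\cL$ for $a\in\bN^r\setminus\{0\}$ such that
\begin{equation}\label{eq:collision}
E(L_1,\alpha_1)\cdots E(L_r,\alpha_r)=\prod_{a\neq0}E(L_a,\alpha_a)
\end{equation}
as $\bN^r$-graded series. On the right, $a$ precedes $a'$ whenever $\pair{\alpha_a}{\alpha_{a'}}<0$. The character $L_a$ depends only on the data $(a_i,\alpha_i,L_i)$ with $a_i>0$. It equals $L_i$ if $a$ is the $i$th unit vector. For any other $a$ it vanishes if the $\bar\alpha_i$ with $a_i>0$ are all parallel.
\end{prop}

When all $L_i=1$ this is the acyclic case treated in \cite{MR19,DMa21}. To allow arbitrary $L_i$ we use representations of dimension one at every vertex and keep track of the symmetric groups which permute the vertices. Such a passage to abelian quivers is familiar from \cite{MPS11,RSW12}.

\subsubsection{The setup}
Let $I$ be a finite set coloured by $1,\ldots,r$. Its \textbf{type} $a\in\bN^r$ counts the elements of each colour. We put $\alpha_I=\alpha_a$ and write $\fS_I\cong\prod_i\fS_{a_i}$ for the group of permutations of $I$ which preserve colours.

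Let $Q_I$ be the quiver with vertex set $I$ which has, for $i<j$, exactly $\pair{\alpha_i}{\alpha_j}$ arrows from each vertex of colour $j$ to each vertex of colour $i$. It is acyclic, and $\fS_I$ acts on it. If $n(B,B')$ denotes the number of arrows from $B$ to $B'$, then for disjoint $B,B'\subset I$
\begin{equation}\label{eq:arrows}
n(B',B)-n(B,B')=\pair{\alpha_B}{\alpha_{B'}} .
\end{equation}
Let $\Rep_I$ be the affine space of representations of $Q_I$ with $\bC$ at every vertex. The torus $\bT=(\bC^*)^I$ acts on it. Put $d_I=\dim\Rep_I-|I|$.

The \textbf{phase} of a non-empty $B\subset I$ is the angle of $\bar\alpha_B$, measured anticlockwise within our half-plane. A representation is semistable if no subrepresentation has larger phase than $I$. Write $\Rep_I^{ss}$ for the semistable locus and $M_I$ for its coarse moduli space. This is a projective variety because $Q_I$ is acyclic \cite{Kin94}. It has dimension $d_I+1$ if a stable representation exists.

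Take one ring of symmetric functions for each colour $i$, with power sums $p_m^{(i)}$, and set $\psi_k(p^{(i)}_m)=p^{(i)}_{km}$. For a graded representation $V$ of $\fS_I$ define
\[
[V]=\sum_k v^{d_I-k}\ch(\sgn\otimes V^k),
\]
where $\ch$ is the Frobenius characteristic. Rational functions of $v$ are expanded in $v^{-1}$, and cohomology has rational coefficients. Finally, for $I$ of type $a$, put
\[
\Omega_a=\sum_kv^{\dim M_I-k}\ch\big(\sgn\otimes\IH^k(M_I)\big)
\]
if $\Rep_I$ contains a stable representation, and $\Omega_a=0$ if not. The formula defining $E(L,\delta)$ makes sense with $p_1^{(i)}$ or $\Omega_a$ in place of $L$. In sums over $a$ below, $I$ denotes a coloured set of type $a$.

\subsubsection{The Harder--Narasimhan stratification}
The next lemma is an equivariant form of Reineke's recursion \cite{Rei03}.

\begin{lem}\label{lem:HN}
With the product taken in order of decreasing phase $\theta$, we have
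\[
E(p_1^{(1)},\alpha_1)\cdots E(p_1^{(r)},\alpha_r)=\prod_\theta\Big(1+\sum_{a\text{ of phase }\theta}\big[\HH^*_\bT(\Rep_I^{ss})\big]z^{\alpha_a}\Big).
\]
\end{lem}

\begin{proof}
The ring $\HH^*_\bT(\Rep_I)$ is polynomial on generators of degree two indexed by $I$. A permutation with cycle lengths $m_1,m_2,\ldots$ has graded trace $\prod_k(1-v^{-2m_k})^{-1}$ on it. Moreover $z^{a_1\alpha_1}\cdots z^{a_r\alpha_r}=v^{\dim\Rep_I}z^{\alpha_a}$. Expanding the exponentials shows that the left-hand side is $\sum_a[\HH^*_\bT(\Rep_I)]z^{\alpha_a}$.

The Harder--Narasimhan strata of $\Rep_I$ are indexed by ordered set partitions $(B_1,\ldots,B_\ell)$ of $I$ with strictly decreasing phases. On a stratum each restriction to $B_k$ is semistable, the arrows from earlier to later blocks vanish, and the arrows from later to earlier blocks are arbitrary. So the stratum is a vector bundle over $\prod_k\Rep^{ss}_{B_k}$, of codimension $c=\sum_{k<k'}n(B_k,B_{k'})$ in $\Rep_I$.

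The stratification is $\bT$-equivariantly perfect \cite{Kir84}. The group $\fS_I$ permutes the strata, with stabilisers $\prod_k\fS_{B_k}$, and it preserves the complex orientations of their normal bundles. Hence $\HH^*_\bT(\Rep_I)$ is the sum, over the orbits of strata, of the representations induced from $\bigotimes_k\HH^*_\bT(\Rep^{ss}_{B_k})$ with degrees raised by $2c$. Induction corresponds to the product of characteristics. By \eqref{eq:arrows}
\[
d_I-2c=\sum_kd_{B_k}+\sum_{k<k'}\pair{\alpha_{B_k}}{\alpha_{B_{k'}}},
\]
and the last sum is the power of $v$ produced by $z^{\alpha_{B_1}}\cdots z^{\alpha_{B_\ell}}$.
\end{proof}

\subsubsection{A fixed phase}
We need the Poincar\'e--Birkhoff--Witt theorem of Davison and Meinhardt in the case of zero potential.

\begin{thm}[{\cite[Theorems~A and~C]{DMe20}}]\label{thm:PBW}
Let $Q$ be a quiver with Euler form $\chi$ and a stability condition. Fix a phase such that $\chi$ is symmetric on the dimension vectors $d$ of that phase. Let $\mathfrak M^{ss}_d$ be the stack of semistable representations and $M_d$ its coarse moduli space. Consider the cohomological Hall algebra $\bigoplus_d\HH^*(\mathfrak M_d^{ss})$, whose product raises degrees by $-2\chi(d,d')$.

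The perverse filtration defined by the maps $\mathfrak M_d^{ss}\to M_d$ is multiplicative. The associated graded algebra is generated by the spaces $\IH^*(M_d)\otimes\bQ[x]$, $\deg x=2$, for those $d$ which admit a stable representation. Its only relations are $f*g=(-1)^{\chi(d,d')}g*f$ for $f$ and $g$ of dimension vectors $d$ and $d'$.
\end{thm}

We use unshifted cohomological degrees. They are all even, so the sign rule of \cite{DMe20} takes the form just stated. The space $\IH^*(M_d)$ is the lowest step of the filtration, and $x$ acts by the first Chern class of the determinant of the tautological bundle. Thus automorphisms of $Q$ which preserve the stability condition respect the product, the filtration and the generating spaces.

\begin{lem}\label{lem:phase}
For every phase $\theta$ we have
\[
1+\sum_{a\text{ of phase }\theta}\big[\HH^*_\bT(\Rep_I^{ss})\big]z^{\alpha_a}=\prod_{b\text{ of phase }\theta}E(\Omega_b,\alpha_b).
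\]
\end{lem}

\begin{proof}
The antisymmetrised Euler form of $Q_I$ is pulled back from $\pair{\cdot}{\cdot}$, so it vanishes on each phase. Apply Theorem~\ref{thm:PBW} to $Q_I$ and the dimension vector $(1,\ldots,1)$. It writes the associated graded of $\HH^*_\bT(\Rep^{ss}_I)$ as a direct sum of spaces
\[
\bigotimes_{B}\big(\IH^*(M_B)\otimes\bQ[x]\big),
\]
one for each unordered partition of $I$ into blocks $B$ of phase $\theta$ which admit stable representations. For two such blocks $-\chi(B,B')=n(B,B')=n(B',B)$. Hence the exponent $d_I-k$ in the definition of $[V]$ is additive under the Hall product. A single block of type $b$ contributes
\[
f_b=\big[\IH^*(M_B)\otimes\bQ[x]\big]=\frac{\Omega_b}{v-v^{-1}},
\]
and every power of $v$ in $f_b$ has the parity of $d_B$.

The stabiliser of a partition is a product of wreath products. If $B$ and $B'$ have the same type then $n(B,B')=\dim\Rep_B$. So exchanging them gives a sign $(-1)^{\dim\Rep_B}$ from the Hall product and a sign $(-1)^{|B|}$ from the twist by $\sgn$. The total sign is $(-1)^{d_B}$. Therefore $m$ blocks of type $b$ contribute the $m$th plethystic symmetric power of $f_b$ if $d_B$ is even, and the $m$th exterior power if $d_B$ is odd. Since $\psi_k(v)=(-1)^{k-1}v^k$, in both cases the sum over $m$ is $\exp\sum_k\psi_k(f_b)z^{k\alpha_b}/k=E(\Omega_b,\alpha_b)$.
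\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
Lemmas~\ref{lem:HN} and~\ref{lem:phase} give \eqref{eq:collision} with $p_1^{(i)}$ and $\Omega_a$ in place of $L_i$ and $L_a$. The substitution $p_m^{(i)}\mapsto\psi_m(L_i)$ commutes with all $\psi_k$. So \eqref{eq:collision} holds if we define $L_a$ as the image of $\Omega_a$.

The projective variety $M_I$ has an $\fS_I$-invariant ample class. Hard Lefschetz for intersection cohomology \cite{BBD82} therefore holds on each isotypic component. Thus $\Omega_a$ is a linear combination of products of Schur functions $s^{(i)}_\lambda$ whose coefficients are characters of $\SL_2$. Our substitution sends $s_\lambda^{(i)}$ to
\[
\sum_{\mu,\nu}c^\lambda_{\mu\nu}\ \mathbb S_\mu(L_{i,0})\cdot\mathbb S_{\nu^{\mathrm t}}(L_{i,1}).
\]
Here $c^\lambda_{\mu\nu}$ are the Littlewood--Richardson coefficients, $\mathbb S$ denotes Schur functors, and $L_{i,0},L_{i,1}$ are the even and odd parts of $L_i$. This lies in $\cL$, and hence so does $L_a$.

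The remaining claims follow from the definition of $\Omega_a$. In particular a quiver with at least two vertices and no arrows has no stable representation in $\Rep_I$.
\end{proof}

\section{Step II: transporting the potential}\label{sec:step2}

Throughout this section $W$ is a reflexive potential and $\eps$ is a rational number with $0<\eps<1/4$.

\subsection{Unrolling the polygon}
The shear $T_j(\gamma)=\gamma+l_j\pair{\gamma}{y_j}y_j$ is an automorphism of $\Lambda$. It preserves $\pair{\cdot}{\cdot}$ and so acts on $\cT$. It fixes $y_j$ and sends $e_j$ to $e_{j+1}$. Define $S_j$ for all $j\in\bZ$ by $S_0=\mathrm{id}$ and $S_{j+1}=S_jT_j^{-1}$. Then $S_je_j=e_0\eqqcolon e$ for all $j$. Put
\[
W_j=S_jW,\qquad \delta_j=S_jy_j=S_{j+1}y_j .
\]

\begin{lem}\label{lem:mutation}
We have $K(U_j,\delta_j)^{-1}W_j=K(U_j^*,-\delta_j)\,W_{j+1}$. This element, denoted $V_j$, belongs to $\cT$ and has coefficients in $\cL$.
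\end{lem}

\begin{proof}
Apply $S_j^{-1}$ and write $U,y,l,T$ for $U_j,y_j,l_j,T_j$. We must compare $K(U,y)^{-1}W$ with $K(U^*,-y)T^{-1}W$.

Let $W'=\sum_{i=0}^l\ext^iU\,z^{e_j+iy}$ be the part of $W$ on the $j$th edge. Since $\ext^{l-i}U\cong\ext^iU^*$, Lemma~\ref{lem:crossing} gives $W'=K(U,y)z^{e_j}$ and $T^{-1}W'=K(U^*,-y)^{-1}z^{e_j}$. So $W'$ contributes $z^{e_j}$ to both sides.

Any other exponent $\gamma$ of $W$ has $k=-\pair{\gamma}{y}\geq0$ by \eqref{eq:reflexive}, and $T^{-1}\gamma=\gamma+kly$. The two images of $z^\gamma$ are
\[
\sum_i\ext^i([k]U)\,z^{\gamma+iy}\qquad\text{and}\qquad\sum_i\ext^i([k]U^*)\,z^{\gamma+(kl-i)y}.
\]
They agree because $[k]U$ has dimension $kl$ and trivial determinant.
\end{proof}

For $\gamma\in\Lambda$ and $s\in\bR$ define the \textbf{horizontal degree} and the \textbf{order} by
\[
h(\gamma)=\pair{e}{\gamma},\qquad\varphi_s(\gamma)=-\pair{\gamma}{\delta_0}-s\,h(\gamma).
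\]
We have $h(\delta_j)=\pair{e_j}{y_j}=1$. Thus $\bar e,\bar\delta_0$ is a basis of $\bZ^2$, and $\bar\delta_j=\bar\delta_0-s_j\bar e$ for some integers $s_j$. It follows that
\begin{equation}\label{eq:nodes}
s_j-s_{j-1}=\pair{\delta_{j-1}}{\delta_j}=\pair{y_{j-1}}{y_j}\geq1,\qquad\varphi_{s_j}(\gamma)=-\pair{\gamma}{\delta_j},\qquad\varphi_s(\delta_j)=s_j-s .
\end{equation}
If $h(\gamma)=0$ then $\varphi_s(\gamma)$ is an integer independent of $s$, and $\bar\gamma=-\varphi_s(\gamma)\bar e$.

By \eqref{eq:reflexive} and \eqref{eq:nodes}, the exponents of $W_j$ have $\varphi_s\geq-1$ at $s=s_{j-1}$ and $s=s_j$, hence for all $s\in[s_{j-1},s_j]$. The two formulas for $V_j$ then show that its exponents have $\varphi_s\geq-1$ for $s\in[s_{j-1},s_{j+1}]$.

\subsection{The rays}
On $\bR^2$ we use the coordinates
\[
s(p)=-\det(\bar e,p),\qquad H(p)=-\det(p,\bar\delta_0)+\tfrac12s(p)^2 .
\]
We call $H$ the \textbf{height}, the lines on which $s$ is constant \textbf{vertical}, and we write $\varphi_p=\varphi_{s(p)}$. The vector $\bar e$ points vertically downwards. Along a line $p+u\bar\gamma$ we have
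\begin{equation}\label{eq:flow}
\frac{ds}{du}=-h(\gamma),\qquad\frac{dH}{du}=\varphi(\gamma),\qquad\frac{d\varphi(\gamma)}{du}=h(\gamma)^2 .
\end{equation}

A \textbf{ray} $\rho$ has a starting point $p_\rho$, an exponent $\gamma_\rho\in\Lambda$, a character $L_\rho\in\cL$ and a degree $|\rho|\geq1$. Its support is $p_\rho+\bR_{\geq0}\bar\gamma_\rho$, and we put $K_\rho=K(L_\rho,\gamma_\rho)$. The following is the scattering procedure of Kontsevich and Soibelman \cite{KS06}.

\begin{construction}\label{con:rays}
For each $j\in\bZ$, two rays of degree one start at the point with $s=s_j$ and $H=0$. Their characters and exponents are $(U_j,\delta_j)$ and $(U_j^*,-\delta_j)$.

Now let $d\geq2$. Take any finite set of rays $\rho_i$ of degree less than $d$, not all parallel, whose supports have a common interior point $p$. Take any integers $a_i>0$ with $\sum_i a_i|\rho_i|=d$. For each such choice add a ray of degree $d$ starting at $p$, with exponent $\sum_ia_i\gamma_{\rho_i}$ and with the character $L_a$ from Proposition~\ref{prop:collision}. We call the $\rho_i$ its parents.
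\end{construction}

The next lemma is proved together with the construction. It shows that $\varphi_p$ is positive on the exponents of the parents, so they lie in an open half-plane, as Proposition~\ref{prop:collision} requires. Put
\[
\Delta=\{p\in\bR^2: H(p)\geq\eps^2/2\}.
\]

\begin{lem}\label{lem:rays}
\begin{enumerate}
\item Rays of degree at least two lie in $\{H\geq1/8\}$.
\item If $p\in\Delta$ lies on $\rho$, then
\[
|h(\gamma_\rho)|\leq|\rho|,\qquad\varphi_p(\gamma_\rho)\geq\eps|\rho|,\qquad\varphi_p(\gamma_\rho)\geq|h(\gamma_\rho)|\sqrt{2H(p)} .
\]
\item For a bounded interval $J$ and $N>0$, only finitely many rays contain a point $p\in\Delta$ with $s(p)\in J$ and $\varphi_p(\gamma_\rho)\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
On a ray of degree one, \eqref{eq:flow} gives $\varphi=|s-s_j|=\sqrt{2H}$ and $|h|=1$. This proves (2) for these rays. If two of them have a common interior point, they belong to indices $i\neq j$ and the point has height $(s_i-s_j)^2/8\geq1/8$.

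By induction on the degree, every further ray starts at height at least $1/8$. The inequalities (2) hold at its starting point, since they hold for the parents and are preserved under sums. Along the ray $\varphi$ and $H$ do not decrease, and $\varphi^2-2h^2H$ is constant, by \eqref{eq:flow}. This proves (1) and (2).

In (3) the degree is at most $N/\eps$, so we may fix the degree and use induction on it. The case of degree one is clear. Along a ray the order grows by at least the change in $s$. Hence a ray as in (3) starts at a point whose coordinate $s$ is within $N$ of $J$, and there its parents have order at most $N$. By induction this leaves finitely many choices of parents and multiplicities.
\end{proof}

\subsection{Transport}
Call $p\in\Delta$ \textbf{generic} if it lies on no line defined over $\bQ$. All rays start at rational points and have rational directions. Consequently a line of rational direction through a generic point meets rays only transversally. It avoids their starting points and the intersections of non-parallel rays. All but countably many of its points in $\Delta$ are generic.

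To a path which crosses $\rho$ with velocity $w$ we attach the automorphism
\begin{equation}\label{eq:rule}
K_\rho^{\,\sgn\det(w,\bar\gamma_\rho)} .
\end{equation}
\textbf{Transport} along a path applies these automorphisms in the order of crossing.

The boundary of $\Delta$ is crossed only by the rays of degree one, at $s=s_j\pm\eps$. We assign to it the \textbf{boundary values}
\[
W_j\ \text{ for }s_{j-1}+\eps<s<s_j-\eps,\qquad V_j\ \text{ for }|s-s_j|<\eps .
\]
The arc which carries $V_j$ lies above the two rays starting at $s_j$, and the adjacent arcs lie below them. Crossing these rays downwards applies $K(U_j,\delta_j)$ and $K(U_j^*,-\delta_j)^{-1}$ respectively. So by Lemma~\ref{lem:mutation} the boundary values are related by transport along the boundary.

For generic $p$ let $F_p$ be the transport to $p$ of the boundary value vertically below $p$. By Lemma~\ref{lem:rays} this is a well defined series, with finitely many terms of order $\varphi_p$ below any bound. Write
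\[
F_p^{\,n}=\sum_\gamma c^n_p(\gamma)z^\gamma .
\]
Three facts follow directly from the definition.
\begin{enumerate}
\item[(F1)] Each crossing only adds terms of higher order. Hence $c_p^n(\gamma)=0$ if $\varphi_p(\gamma)<-n$, and the terms of order $-1$ in $F_p$ are those of the boundary value.
\item[(F2)] If $\bar\gamma=0$, no $K_\rho$ changes the coefficient of $z^\gamma$. Hence $c_p^n(\gamma)$ is the coefficient of $z^\gamma$ in the $n$th power of the boundary value below $p$.
\item[(F3)] If $H(p)<1/8$ then at most one ray is crossed, and $F_p$ is one of the $W_j$ or $V_j$.
\end{enumerate}

The next lemma is the recursion which underlies broken lines.

\begin{lem}\label{lem:propagation}
Let $\bar\gamma\neq0$ and $u>0$. Suppose that $p$ and $p'=p-u\bar\gamma$ are generic and that the segment between them lies in $\Delta$. Then there is a finite expansion
\begin{equation}\label{eq:propagation}
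c_p^n(\gamma)=c_{p'}^n(\gamma)+\sum_iC_i\,c^n_{p_i}(\gamma-\beta_i)
\end{equation}
with $C_i\in\cL$ and generic points $p_i$ on the segment, such that
\begin{enumerate}
\item $\varphi_{p_i}(\gamma-\beta_i)\leq\varphi_p(\gamma)-\eps/2$;
\item $\beta_i$ is a non-empty sum of exponents of rays through a point $x_i$ of the segment, and $\varphi_{x_i}(\beta_i)\leq\varphi_p(\gamma)+n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:flow}, the order of $\gamma$ on the segment is largest at $p$. We may therefore subdivide the segment and assume that it lies in a strip $\Delta_J=\Delta\cap s^{-1}(J)$, where $J$ is an open interval of length $\eps/2$.

\emph{A common completion.} Put $\ord(\alpha)=\inf_{s\in J}\varphi_s(\alpha)$. This function is superadditive, and we complete $\cT$ with respect to it. If $\rho$ contains a point $x\in\Delta_J$, then Lemma~\ref{lem:rays}(2) gives
\[
\ord(\gamma_\rho)\geq\varphi_x(\gamma_\rho)-\tfrac\eps2|\rho|\geq\tfrac12\varphi_x(\gamma_\rho)\geq\tfrac\eps2 .
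\]
So all rays which meet $\Delta_J$ act on this completion. By Lemma~\ref{lem:rays}(3), the set $\fD_N$ of those with $\ord(\gamma_\rho)\leq N$ is finite. The exponents of the boundary values over $J$ satisfy $\ord\geq-C$ for some $C$. We choose $N>1$ with $N-nC>\ord(\gamma)$ and compute the $n$th powers modulo terms with $\ord>N-nC$. Then only the rays in $\fD_N$ matter.

\emph{Independence of the path.} Let $x$ be an interior point of $\Delta_J$, and let $\alpha_1,\ldots,\alpha_r$ be the exponents of the rays of $\fD_N$ which have $x$ as an interior point. Number them as in Proposition~\ref{prop:collision}. Any ray of $\fD_N$ starting at $x$ has its parents among these, by superadditivity. Choose $w$ with $\det(w,\bar\alpha_i)>0$ for all $i$, and consider two short paths of velocity $w$ which pass on either side of $x$.

The first crosses the incoming half-rays in the order $\alpha_1,\ldots,\alpha_r$. So it acts by conjugation with the left-hand side of \eqref{eq:collision}. The second crosses the continuations of these rays and the rays starting at $x$, in the opposite angular order. To the precision in use it acts by conjugation with the right-hand side. Hence transport around $x$ is trivial.

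The strip is simply connected, and the boundary values are related by transport. It follows that transport along our segment takes $F^{\,n}_{p'}$ to $F^{\,n}_p$, to the precision in use.

\emph{The crossings.} The segment meets $\fD_N$ in finitely many points $x$. The rays through such a point are mutually parallel. By \eqref{eq:rule} we cross them with the automorphisms $K_\rho^{\sgn\pair{\gamma}{\gamma_\rho}}$. If $\beta$ is a sum of their exponents, then $\pair{\gamma-\beta}{\gamma_\rho}=\pair{\gamma}{\gamma_\rho}$. So by Lemma~\ref{lem:crossing} the coefficient of $z^\gamma$ increases at $x$ by $\sum_\beta C_\beta\,c^n_{x^-}(\gamma-\beta)$. Here $C_\beta\in\cL$, the index $\beta$ runs over non-empty sums, and $x^-$ is a generic point of the segment just before $x$.

Every summand of $\beta$ has $\ord\geq\eps/2$. This gives (1) and, with (F1), shows that finitely many $\beta$ contribute. If $x^-$ is close enough to $x$, then (F1) also removes those with $\varphi_x(\gamma-\beta)<-n$. This gives (2).
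\end{proof}

By (F1) and Lemma~\ref{lem:propagation}(1), we can prove statements on $c_p^n(\gamma)$ by induction on the integer $\lfloor2\varphi_p(\gamma)/\eps\rfloor$, simultaneously for all $p$ and $\gamma$. We call this \emph{induction on the order}.

\subsection{The first power}

\begin{lem}\label{lem:first}
For every generic $p$, all coefficients of $F_p$ lie in $\cL$.
\end{lem}

\begin{proof}
We show $c^1_p(\gamma)\in\cL$ by induction on the order. The boundary values have coefficients in $\cL$. By (F3) we may therefore assume $H(p)\geq1/8$. If $h(\gamma)=0$ and $\varphi_p(\gamma)\leq0$, then $\varphi_p(\gamma)\leq-1$ or $\bar\gamma=0$, and we are done by (F1) or (F2).

In the remaining cases follow the half-line $p-u\bar\gamma$, $u>0$. If $h(\gamma)=0$ and $\varphi_p(\gamma)>0$, the height tends to $-\infty$. If $h(\gamma)\neq0$, the order of $\gamma$ tends to $-\infty$. So, without leaving $\Delta$, we reach a generic point $p'$ with $H(p')<1/8$ or $\varphi_{p'}(\gamma)<-1$. There $c^1_{p'}(\gamma)\in\cL$ by (F3) or (F1). The other terms of \eqref{eq:propagation} lie in $\cL$ by induction.
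\end{proof}

\begin{lem}\label{lem:vanishing}
For every $M\in\bR$ there is a number $H_M$ with the following property. If $p$ is generic and $H(p)\geq H_M$, then $c_p^1(\gamma)=0$ for all $\gamma$ with $\varphi_p(\gamma)\leq M$ and $h(\gamma)\neq0$.
\end{lem}

\begin{proof}
For $M<-1$ this is (F1). Let $M\geq-1$, suppose that $H_{M-\eps/2}$ exists, and put
\[
H_M=|M|(M+2)+\max\big\{H_{M-\eps/2},\,(M+1)^2/2\big\}+1 .
\]
Given $p$ and $\gamma$ as in the statement, consider the segment from $p$ to $p'=p-u\bar\gamma$ with $M+1<u<M+2$. By \eqref{eq:flow} its height is everywhere at least $H_M-|M|(M+2)$. So it lies in $\Delta$, and we can choose $u$ such that $p'$ is generic. Moreover $\varphi_{p'}(\gamma)\leq M-u<-1$, so $c^1_{p'}(\gamma)=0$.

A ray which occurs in some $\beta_i$ in \eqref{eq:propagation} has order at most $M+1$ at $x_i$, whereas $\sqrt{2H(x_i)}>M+1$. By Lemma~\ref{lem:rays}(2) its horizontal degree is zero. Thus $h(\gamma-\beta_i)=h(\gamma)\neq0$. Since $\varphi_{p_i}(\gamma-\beta_i)\leq M-\eps/2$ and $H(p_i)\geq H_{M-\eps/2}$, every term of \eqref{eq:propagation} vanishes.
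\end{proof}

\subsection{Higher powers}\label{sec:powers}

\begin{lem}\label{lem:high}
If $p$ is generic, $\varphi_p(\gamma)\leq0$ and $H(p)\geq H_{n-1}$, then $c_p^n(\gamma)\in\cL$.
\end{lem}

\begin{proof}
All terms of $F_p$ have order at least $-1$. So only terms of order at most $n-1$ contribute to $c_p^n(\gamma)$. By Lemma~\ref{lem:vanishing} their exponents map to multiples of $\bar e$. Such monomials multiply without any power of $v$. Hence $c_p^n(\gamma)$ is a finite sum of products of coefficients of $F_p$, and these lie in $\cL$ by Lemma~\ref{lem:first}.
\end{proof}

\begin{prop}\label{prop:powers}
If $p$ is generic and $\varphi_p(\gamma)\leq0$, then $c_p^n(\gamma)\in\cL$.
\end{prop}

\begin{proof}
If $\bar\gamma=0$, we may move $p$ vertically upwards by (F2) and apply Lemma~\ref{lem:high}. For the rest we use induction on the order.

Let $\bar\gamma\neq0$. On the half-line $p-u\bar\gamma$, $u>0$, the order of $\gamma$ stays non-positive. By \eqref{eq:flow} the height does not decrease with $u$, so the half-line stays in $\Delta$. If $h(\gamma)\neq0$, it contains a generic $p'$ with $\varphi_{p'}(\gamma)<-n$, and then $c^n_{p'}(\gamma)=0$. If $h(\gamma)=0$, the order is a negative constant and the height tends to infinity. Then the half-line contains a generic $p'$ with $c_{p'}^n(\gamma)\in\cL$, by Lemma~\ref{lem:high}.

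In both cases the other terms of \eqref{eq:propagation} have order at most $\varphi_p(\gamma)-\eps/2<0$. They lie in $\cL$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\gamma$. If $\bar\gamma\neq0$, there is a $j$ with $\pair{\gamma}{y_j}>0$, because the edge directions of $P$ positively span the plane. By \eqref{eq:nodes} we have $\varphi_{s_j}(S_j\gamma)=-\pair{\gamma}{y_j}<0$. Choose $\eps$ so small that $\varphi_s(S_j\gamma)\leq0$ for $s_j-2\eps\leq s\leq s_j$. If $\bar\gamma=0$, this holds for any $j$ and $\eps$.

Take a generic $p\in\Delta$ with $s_j-2\eps<s(p)<s_j-\eps$ and $H(p)<(s_j-s(p))^2/2$. No ray passes between $p$ and the boundary point below it, so $F_p=S_jW$. The coefficient of $z^\gamma$ in $W^n$ is therefore $c_p^n(S_j\gamma)$. It lies in $\cL$ by Proposition~\ref{prop:powers}.
\end{proof}

\section{Applications}\label{sec:applications}

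\subsection{The honeycomb lattice}\label{sec:honeycomb}
Take $\Lambda=\bZ^2$, put $X=z^{(1,0)}$ and $Y=z^{(0,1)}$, and write $\CT$ for the coefficient of $z^0$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Contracting one parallel class of edges maps the honeycomb lattice onto the square lattice, and each hexagon onto a unit square. As a cycle, a closed walk is an integer combination of boundaries of hexagons. So the contraction preserves its area. The steps from one class of vertices become $0$, $(1,0)$, $(0,1)$, and the steps from the other class become their negatives. By \eqref{eq:area} the sum of $v^{2\area}$ over closed walks of length $2n$ is $\CT(\Phi^n)$, where
\begin{align*}
\Phi&=(1+X+Y)(1+X^{-1}+Y^{-1})\\
&=3+Y+Y^{-1}+X(1+Y^{-1})+(1+Y)X^{-1}.
\end{align*}

The substitution $X\mapsto X(1+Y^{-1})^{-1}$ is an automorphism of the ring of skew Laurent polynomials in $X$ over $\bQ(v,Y)$. It preserves the degree in $X$ and is the identity in degree zero. So it does not change $\CT(\Phi^n)$. It sends $\Phi$ to
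\[
3+X+2X^{-1}+Y(1+X^{-1})+Y^{-1}(1+X^{-1}).
\]
In the same way we substitute $Y\mapsto Y(1+X^{-1})^{-1}$. This gives $\CT(\Phi^n)=\CT\big((3+\Psi)^n\big)$ with
\begin{align*}
\Psi&=X+Y+2X^{-1}+(1+X^{-1})Y^{-1}(1+X^{-1})\\
&=z^{(1,0)}+z^{(0,1)}+2z^{(-1,0)}+z^{(-2,-1)}+[2]z^{(-1,-1)}+z^{(0,-1)} .
\end{align*}

The quadrilateral with vertices $(1,0),(0,1),(-2,-1),(0,-1)$ is reflexive. It has two edges of length two, with midpoints $(-1,0)$ and $(-1,-1)$. Take $G=\SL_2$. Put the trivial two-dimensional representation on the first of these edges and the standard representation on the second. Restriction to the diagonal of $\SL_2\times G$ gives a ring homomorphism $R\to\bZ[v^{\pm1}]$. It sends the resulting reflexive potential to $\Psi$, and it sends $\cL$ to characters of $\SL_2$. By Theorem~\ref{thm:main} every $\CT(\Psi^k)$ is such a character. Hence so is $\CT\big((3+\Psi)^n\big)=\sum_k\binom nk3^{n-k}\CT(\Psi^k)$.
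\end{proof}

\subsection{Other step sets}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
If $\Sigma$ has no two perpendicular diagonal steps, then it is contained in \eqref{eq:hexagon} or in its mirror image. In this case Theorem~\ref{thm:B} applies.

Otherwise we may assume, after a rotation, that $(1,1),(1,-1)\in\Sigma$. If $(1,0)\notin\Sigma$, the only walks of length two to $(2,0)$ have areas $1$ and $-1$. If $(1,0)\in\Sigma$, the walks of length three to $(3,0)$ have steps $(1,k_i)$ with $k_1+k_2+k_3=0$ and area $k_3-k_1$. The numbers of them with area $-2,\ldots,2$ are $1,2,1,2,1$. Neither distribution is unimodal.
\end{proof}

Suitable weights restore unimodality for every reflexive polygon. The weight of a walk is the product of the weights of its steps.

\begin{cor}
Give positive weights to the boundary lattice points of a reflexive polygon. Suppose that for each edge, with consecutive weights $\omega_0,\ldots,\omega_l$, the polynomial $\sum_i\omega_ix^i$ has only real zeros. Then the weighted number of walks with these steps, of given length and with given endpoints, is a symmetric unimodal function of the area.
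\end{cor}

\begin{proof}
Take $\Lambda=\bZ^2\times\bR_{>0}$, and let $e_j$ be the $j$th vertex together with its weight. The polynomial of the $j$th edge is $\omega_0\det(1+\tau_jg_jx)$ for some $\tau_j>0$ and some positive diagonal matrix $g_j\in\SL_{l_j}$. Let $y_j$ be the primitive edge direction together with $\tau_j$. Take $G=\prod_j\SL_{l_j}$, with $U_j$ the standard representations.

The weighted count is obtained from $W^n$ by evaluating characters of $G$ at $(g_j)$ and replacing $z^{(w,\tau)}$ by $\tau z^w$. Characters of $G$ are non-negative on positive diagonal matrices. So Theorem~\ref{thm:main} expresses the count as a non-negative combination of the $[k]$.
\end{proof}

\subsection{Heisenberg groups}
The discrete Heisenberg group of rank $k$ is generated by $x_1,y_1,\ldots,x_k,y_k$ and a central element $c$. The commutator of $x_i$ and $y_i$ is $c$, and all other pairs of generators commute.

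\begin{cor}\label{cor:heisenberg}
Let $\mu$ be any probability measure supported on the identity and the elements $x_i^{\pm1},y_i^{\pm1}$. For all $n$ and all group elements $g$, the sequence $m\mapsto\mu^{*n}(gc^m)$ is unimodal and symmetric about a point of $\frac12\bZ$.
\end{cor}

\begin{proof}
Embed the group in the tensor product over $\bZ[v^{\pm1}]$ of $k$ quantum tori. Here $x_i,y_i$ map to $X,Y$ in the $i$th factor, and $c$ maps to $v^2$. Fix how often each letter occurs in a word. All such words have the same probability and lie in the same coset of the centre. The sum of their powers of $v$ is a multinomial coefficient times a product of $k$ characters from Theorem~\ref{thm:B}. So it is a character of $\SL_2$. Now sum over all letter counts which give the coset of $g$.
\end{proof}

\subsection{The refined mirror map}
For closed walks the proof gives more than Theorem~\ref{thm:main}. Let $W$ be a reflexive potential with $\Lambda=\bZ^2$. There is a unique series
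\[
\xi=x+\sum_{k\geq0}a_kx^{-k},\qquad a_k\in R\otimes\bQ,
\]
in one commuting variable such that $\CT(\xi^n)=\CT(W^n)$ for all $n\geq1$. Indeed, $\CT(\xi^n)$ is $na_{n-1}$ plus a polynomial in the earlier coefficients. Up to conventions this is the refined open mirror map of \cite{GRZZ25}.

\begin{cor}
All coefficients $a_k$ lie in $\cL$.
\end{cor}

\begin{proof}
Fix $N$ and take a generic $p$ above a boundary value $W_j$, with $H(p)\geq H_N$. By (F1) and Lemmas~\ref{lem:first} and~\ref{lem:vanishing}, we have $F_p=z^e+\sum_{k=0}^Na'_kz^{-ke}$ up to terms of order greater than $N$, with $a'_k\in\cL$. By (F2) we have $\CT(F_p^{\,n})=\CT(W^n)$. For $n\leq N+1$ the left-hand side involves only the terms displayed. Hence $a_k=a'_k$ for $k\leq N$.
\end{proof}

For the square lattice one finds
\[
\xi=x+2x^{-1}+[3]x^{-3}+2[5]x^{-5}+\big([9]+5[7]+[5]\big)x^{-7}+\cdots .
\]
This gives $\CT(\xi^8)=8[9]+40[7]+260[5]+700[3]+1148$, in agreement with \eqref{eq:eight}.

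\end{document}
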